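\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corA}[theoremA]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bD}{\mathbb D}
\newcommand{\bfV}{\mathbf V}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Map}{Map}
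\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Un}{Un}

\title{An $(\infty,n)$-categorical unicity theorem for sheaves and fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the non-invertible higher cells of an $(\infty,n)$-topos, that is, of a left exact localization of an $(\infty,n)$-category of presheaves, are determined by its underlying $\infty$-category. Every left exact left adjoint between the underlying $\infty$-categories of two such topoi is enriched, in an essentially unique way, once the cells of the target are suitably reversed. This extends the computation by To\"en and Barwick--Schommer-Pries of the automorphisms of the theory of higher categories from the point to arbitrary $(\infty,n)$-sites, and from equivalences to geometric morphisms. For $n\geq 2$ we also show that every equivalence between the ordinary homotopy categories of two such topoi lifts. As a consequence, an $(\infty,n)$-category can be recovered, up to idempotent completion and reversal of cells, from the ordinary homotopy category of its fibrations.
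\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{What fibrations remember}
A straightening theorem trades presheaves on a higher category for fibrations over it. The trade is useful because a fibration is described by properties, while a presheaf involves infinitely many coherences. Moser--Rasekh--Rovelli \cite{MRR} prove such a theorem for all $n$. It is a Quillen equivalence between double $(\infty,n-1)$-right fibrations over a precategory $W$ and presheaves of $(\infty,n-1)$-categories on its categorification $\mathfrak CW$.

Part of their work goes into making this equivalence enriched, so that it compares $(\infty,n)$-categories and not just $\infty$-categories. The intended applications need this, since the Yoneda embedding and weighted limits refer to the non-invertible higher cells between fibrations. The same holds for sheaves of higher categories and for the functors between them.

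One may ask how much of this structure is independent. The $(\infty,n)$-category of fibrations over $\cC$ has an underlying $\infty$-category, which forgets all non-invertible cells above dimension one. That in turn has a homotopy category, which forgets all coherences. It seems that most of $\cC$ should be lost along the way. We show that for $n\geq2$ only the direction of the higher cells and the splitting of idempotents are lost, and we prove the corresponding statement for sheaves.

\subsection*{Towards a relative unicity theorem}
The closest results in the literature are the following.
\begin{enumerate}[leftmargin=0.6cm]
\item To\"en \cite{Toe} for $m=1$, and Barwick--Schommer-Pries \cite{BSP} for all $m$, show that the automorphism group of the $\infty$-category $\cV_m$ of $(\infty,m)$-categories is $(\mathbb Z/2)^m$, generated by the reversals of cells. This concerns self-equivalences of presheaves on the point.
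\item Lurie \cite[\S6.3.4]{HTT} shows that every $\infty$-topos receives a unique left exact left adjoint from spaces. Hence an $\infty$-topos carries no extra structure over its base.
\item Higher straightening theorems are proved in \cite{Nui,MRR,Lou,GHe}, and $(\infty,2)$-topoi are developed by Abell\'an--Martini \cite{AM}. These works construct and use the higher cells between presheaves or sheaves.
\item Renaudin \cite{Ren} and Arlin \cite{Arl} recover a homotopy theory from ordinary categories. Their input is the prederivator, that is, the homotopy categories of diagrams of all shapes together with the functors between them.
\end{enumerate}
We extend (1) and (2) to all $(\infty,n)$-topoi. For $n\geq2$ we show that a single homotopy category can replace the prederivator in (4) when comparing two such topoi.

\subsection*{A unicity theorem for \texorpdfstring{$(\infty,n)$}{(oo,n)}-topoi}
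Let $m=n-1$. An \emph{$(\infty,n)$-topos} is an accessible left exact localization $\cX$ of the presheaves of $(\infty,m)$-categories on a small $(\infty,n)$-category. Its higher cells are encoded by the constant sheaf functor $\delta\colon\cV_m\to\cX$.

For $\sigma\subseteq\{1,\dots,m\}$, let $r_\sigma$ be the automorphism of $\cV_m$ reversing the cells whose dimension lies in $\sigma$. Replacing $\delta$ by $\delta r_\sigma$ gives a topos $\cX^\sigma$ with the same underlying $\infty$-category. More generally, $\sigma$ may be locally constant on $\cX$. A functor of $\infty$-categories is \emph{geometric} if it preserves small colimits and finite limits.

Our main result, which appears as Theorem~\ref{thm:enrich}, says that these reversals are the only ambiguity.

\begin{theoremA}\label{A}
Let $\cX$ and $\cY$ be $(\infty,n)$-topoi and let $F$ be a geometric functor between their underlying $\infty$-categories. There is a unique locally constant duality $\sigma$ on $\cY$ for which $F$ admits an enrichment $\cX\to\cY^\sigma$, and the space of such enrichments is contractible.
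\end{theoremA}

It follows from a universal property of $\cV_m$, which appears as Theorem~\ref{thm:class}.

\begin{theoremA}\label{B}
Let $\cX$ be an $(\infty,m+1)$-topos. For $k\leq m$, the $\infty$-category of geometric functors $\cV_k\to\cX$ is equivalent to the set of decompositions of the terminal object
\[1\simeq\coprod_{\sigma\subseteq\{1,\dots,k\}}U_\sigma .\]
The functor attached to a decomposition is $\delta r_\sigma$ over $U_\sigma$. For $k>m$ there is no geometric functor $\cV_k\to\cX$ unless $\cX$ is trivial.
\end{theoremA}

For equivalences we can also forget the coherences. This appears as Theorem~\ref{thm:lift}.

\begin{theoremA}\label{C}
Let $\cX$ be an $(\infty,n)$-topos and $\cY$ an $(\infty,n')$-topos, with $n,n'\geq2$. Every equivalence of ordinary categories $h\cX\simeq h\cY$ is induced by an equivalence $\cX\simeq\cY$, unique up to homotopy. If $\cX$ is non-trivial, then $n=n'$, and the lift is an equivalence of $(\infty,n)$-categories $\cX\simeq\cY^\sigma$.
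\end{theoremA}

For presheaves we obtain the following, which appears as Theorem~\ref{thm:morita}. We write $(-)^\natural$ for idempotent completion.

\begin{corA}\label{D}
Let $n\geq2$ and let $\cC$ and $\cD$ be small $(\infty,n)$-categories. The homotopy categories of double $(\infty,n-1)$-right fibrations over $\cC$ and over $\cD$ are equivalent as ordinary categories if and only if $\cC^\natural$ is obtained from $\cD^\natural$ by reversing, on each connected component, the cells in some set of dimensions $\geq2$.
\end{corA}

We add some comments on the scope of these results.
\begin{enumerate}[leftmargin=0.6cm]
\item For $k=m=0$, Theorem~\ref{B} is Lurie's theorem. For $\cX=\cV_m$ and $k=m$, it says that every geometric endofunctor of $\cV_m$ is one of the $2^m$ dualities. This contains the computation of the automorphism group, which we do not use.
\item By Theorem~\ref{A}, any equivalence between the $\infty$-categories underlying the two sides of the theorem of \cite{MRR} is enriched up to reversal. No naturality in the base is needed.
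\item By Theorem~\ref{B}, geometric functors between non-trivial topoi cannot lower $n$. In particular, $n$ is an invariant of the underlying $\infty$-category.
\item Sheaves of $\infty$-categories on an $\infty$-topos form an $(\infty,2)$-topos. The original $\infty$-topos consists of the objects $A$ with $A\simeq A^{\delta[1]}$. So every $\infty$-topos is determined by the homotopy category of its sheaves of $\infty$-categories.
\item The stable analogue of Theorem~\ref{C} holds in special cases, such as spectra \cite{Sch}, but fails in general \cite{PP,RSV}.
\item Left exactness cannot be weakened to preservation of finite products, as the functor inverting all $m$-cells shows. We do not claim that geometric functors preserve cotensors. Our proof of Theorem~\ref{C} does not apply to $n=1$, and it compares $\cX$ only with other topoi.
\end{enumerate}

\subsection*{Intervals and unstraightening}
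A geometric functor sends $[1]$ to a lattice object. Interchange forces the full subobject on the two endpoints of this lattice to be very small, and a factorization of the diagonal shows that this subobject is locally everything. Thus the image of $[1]$ is locally the standard interval or its reverse. The objects over the interval with terminal fibers form a topos of one dimension less, which allows an induction. Reducing a unicity statement to the interval and the cells follows the strategy of \cite{Toe,BSP}.

For Theorem~\ref{C} we unstraighten a diagram indexed by a poset to a single object $Z$. The diagram is then a subdiagram of the powers of $Z$ by posets, a presentation that makes sense in the homotopy category. Recovering fibers as cocartesian sections is a standard feature of unstraightening; see \cite{HTT,GHN}. The use of a localization to pass from ordinary categories to arbitrary shapes is borrowed from \cite{Arl}. The observation that a majority operation kills homotopy groups belongs to Taylor's theory of homotopy laws \cite{Tay}.

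\subsection*{Notations and conventions}
We write:
\begin{itemize}[leftmargin=0.6cm]
\item $\cV_m$ for the $\infty$-category of small $(\infty,m)$-categories, so that $\cV_0$ is that of spaces, and $\bfV_m$ for the corresponding $(\infty,m+1)$-category;
\item $\bD_j$ for the walking $j$-cell, and $\partial[1]=\{0,1\}$;
\item $h\cX$ for the homotopy category of an $\infty$-category $\cX$, and $1$ for its terminal object.
\end{itemize}
Monomorphisms and epimorphisms are meant in the $\infty$-categorical sense. A \emph{gaunt} $m$-category is a strict one whose only invertible cells are identities.

\section{Presheaves and sheaves of higher categories}

This section fixes the setting. In \S\ref{sub:higher} we list the facts about $\cV_m$ that we use. In \S\ref{sub:topoi} we define topoi and their enrichment, and in \S\ref{sub:open} we discuss sieves. In \S\ref{sub:lower} we attach to each topos one of lower dimension.

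\subsection{Higher categories and suspensions}\label{sub:higher}

We use the following standard facts; see \cite{Rez,GH,BSP}. In (V2)--(V4) we assume $m\geq1$.
\begin{enumerate}[label=(V\arabic*),leftmargin=1.1cm]
\item The $\infty$-category $\cV_m$ is presentable and cartesian closed. Its $0$-truncated objects are the gaunt $m$-categories, and Joyal's category $\Theta_m$ is a dense subcategory of gaunt objects. For $k\leq m$ the inclusion $\cV_k\subseteq\cV_m$ preserves limits and colimits.
\item The suspension $\Sigma A$ of $A\in\cV_{m-1}$ has objects $0,1$, with terminal endomorphisms, $\Hom(0,1)=A$ and $\Hom(1,0)=\emptyset$. The functor $\Sigma$ identifies $\cV_{m-1}$ with the full subcategory of $(\cV_m)_{/[1]}$ on the objects whose two fibers are terminal. It preserves pushouts, and \cite[\S4]{Rez}
\[\Sigma A\times\Sigma B\simeq(\Sigma A\vee\Sigma B)\amalg_{\Sigma(A\times B)}(\Sigma B\vee\Sigma A).\]
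\item Every $\theta\neq\pt$ in $\Theta_m$ is a wedge $\Sigma\theta_1\vee\dots\vee\Sigma\theta_r$ with $\theta_i\in\Theta_{m-1}$. The collapse maps $\theta\to\Sigma\theta_i$ define a monomorphism $\theta\to\prod_i\Sigma\theta_i$.
\item The two fiber functors $(\cV_m)_{/[1]}\to\cV_m$ preserve colimits. The right adjoint of the fiber over $0$ adjoins a new object with a terminal hom-object from every old one, and dually for the fiber over $1$.
\item The maps $\bD_j\to\pt$ are localizations, and hence epimorphisms. Every object of a colimit in $\cV_m$ comes from an object of one of the terms.
\end{enumerate}
The duality $r_\sigma$ preserves $\Theta_m$. If $1\notin\sigma$, then $r_\sigma\Sigma\simeq\Sigma r_{\sigma-1}$, where $\sigma-1=\{j-1\mid j\in\sigma\}$.

The next lemma is proved in \S\ref{app:collapse}.

\begin{lemma}\label{lem:collapse}
For $A\in\cV_{m-1}$ and $0\leq j\leq m$, the projection induces an equivalence
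\[(\bD_j\times\Sigma A)\amalg_{\bD_j\times\partial[1]}\partial[1]\simeq\Sigma A.\]
\end{lemma}

\subsection{Topoi and their enrichment}\label{sub:topoi}

For a small $(\infty,m+1)$-category $\cC$, let $\cP(\cC)$ be the $\infty$-category underlying $\Fun(\cC^\op,\bfV_m)$. We identify an object of $\cV_m$ with its constant presheaf.

We use the basic theory of enriched presheaves \cite{Hin,Hei,Lou}. The $\infty$-category $\cP(\cC)$ is presentable, and its limits, colimits and equivalences are pointwise. In particular it is cartesian closed, and powers by constant presheaves are pointwise. Restriction to a full subcategory of $\cC$ has fully faithful adjoints. A collection of objects in the values of a presheaf that is stable under restriction spans a full subpresheaf.

\begin{defn}
An \emph{$(\infty,m+1)$-topos} is an accessible reflective subcategory $\cX\subseteq\cP(\cC)$ whose reflection $L$ preserves finite limits. It comes with the \emph{structure functor} $\delta\colon\cV_m\to\cX$, $A\mapsto LA$. We call $\cC$ a \emph{site} for $\cX$, and we call $\cX$ \emph{trivial} if $L\emptyset\simeq1$. For $m\geq1$ we write $I=\delta[1]$ and $\partial I=1\amalg1$.
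\end{defn}

We do not ask that $L$ preserve cotensors, so the stricter definitions by finite weighted limits are included. Since $L$ preserves products, $\cX$ is an exponential ideal in $\cP(\cC)$. Thus $\cX$ is cartesian closed and its initial object is strict. The functor $\delta$ is geometric.

The functor $\delta$ makes the cartesian monoidal $\infty$-category $\cX$ a commutative $\cV_m$-algebra in presentable $\infty$-categories. Hence $\cX$ is an $(\infty,m+1)$-category \cite{GH,Hei}, with
\[\Map(A,\Hom(x,y))\simeq\Map(\delta A\times x,y).\]
For presheaves this is the usual enrichment, as tensors are products with constant presheaves.

\begin{defn}
An \emph{enrichment} of a geometric functor $F\colon\cX\to\cY$ between $(\infty,m+1)$-topoi is an equivalence $F\delta_\cX\simeq\delta_\cY$.
\end{defn}

This is exactly the data making $F$ a map of commutative $\cV_m$-algebras. It makes $F$ an $(\infty,m+1)$-functor that preserves weighted colimits.

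\begin{lemma}\label{lem:fibers}
Let $m\geq1$, let $K$ be a poset, and let $K'\subseteq K$ be downward or upward closed. The functor $\cX_{/\delta K}\to\cX$, $E\mapsto E\times_{\delta K}\delta K'$, preserves colimits.
\end{lemma}

\begin{proof}
The subposet $K'$ is a fiber of a map $K\to[1]$, so we may assume $K=[1]$. For presheaves the claim is (V4), applied pointwise. In general, $L\colon\cP(\cC)_{/[1]}\to\cX_{/I}$ is a localization, whose right adjoint is pullback along $[1]\to I$. It commutes with taking fibers, and the claim follows.
\end{proof}

\subsection{Sieves and dualities}\label{sub:open}

Subterminal presheaves correspond to sieves $U\subseteq\cC$, and $\cP(\cC)_{/U}\simeq\cP(U)$. Hence $\cX_{/LU}$ is a topos with site $U$ and structure functor $LU\times\delta$. A statement holds \emph{over $U$} if it holds after applying $LU\times(-)\colon\cX\to\cX_{/LU}$. A family of sieves \emph{covers} $\cX$ if $L$ sends its union to $1$.

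Suppose that finitely many sieves $U_i$ cover $\cX$ and that $L(U_i\cap U_j)$ is initial for $i\neq j$. A finite union of sieves is an iterated pushout along intersections, so $1\simeq\coprod_iLU_i$. As $\cX$ is cartesian closed, it follows that $\cX\simeq\prod_i\cX_{/LU_i}$.

\begin{defn}
A \emph{locally constant duality} on $\cX$ is a decomposition $1\simeq\coprod_{\sigma\subseteq\{1,\dots,m\}}U_\sigma$. We denote it by $\sigma$ as well. We write $\cX^\sigma$ for $\cX$ with the structure functor $\coprod_\sigma U_\sigma\times\delta r_\sigma$.
\end{defn}

\begin{rmk}\label{rem:dual}
Let $\cC^\sigma$ be obtained by applying $r_\sigma$ to the hom-objects of $\cC$, that is, by reversing the $(j+1)$-cells for $j\in\sigma$. Change of enrichment along $r_\sigma$ gives $\cP(\cC)^\sigma\simeq\cP(\cC^\sigma)$. A product of topoi is a topos on the disjoint union of the sites. So $\cX^\sigma$ is again a topos.
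\end{rmk}

We will produce covers with the following lemma.

\begin{lemma}\label{lem:connected}
Let $U$ be a sieve and let $\partial[1]\to E$ be a map of presheaves that is an equivalence at every object outside $U$. If $LE\to1$ is an epimorphism in $\cX$, then $U$ covers $\cX$.
\end{lemma}

\begin{proof}
Let $B$ be the right Kan extension of the constant presheaf $B\mathbb Z/2$ from the complement of $U$. Then $\Omega B$ is terminal on $U$ and equals $\mathbb Z/2$ elsewhere. It has two evident global points, whose equalizer is $U$. By adjunction, there is a map $E\to\Omega B$ sending $0$ and $1$ to these points.

The map $\Map(1,LB)\to\Map(LE,LB)$ is a monomorphism, so it is an equivalence on loop spaces. Hence every map $LE\to\Omega LB\simeq L\Omega B$ is constant. The two points of the $0$-truncated object $L\Omega B$ therefore agree, and their equalizer $LU$ is terminal.
\end{proof}

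\subsection{Lowering the dimension}\label{sub:lower}

For $m\geq1$, let $\cX_\Sigma\subseteq\cX_{/I}$ be the full subcategory on the objects whose fibers over $0$ and $1$ are terminal. Let $\tau\cC$ be the $\infty$-category obtained from $\cC$ by inverting all cells of dimension $\geq2$. It has the same sieves as $\cC$.

\begin{prop}\label{prop:lower}
Let $\cX$ be an $(\infty,m+1)$-topos with site $\cC$, where $m\geq1$.
\begin{enumerate}[label=(\roman*)]
\item The $\infty$-category $\cX_\Sigma$ is an $(\infty,m)$-topos with site $\tau\cC$ and structure functor $\delta\Sigma$.
\item A family of sieves that covers $\cX_\Sigma$ also covers $\cX$. In particular, if $\cX_\Sigma$ is trivial, so is $\cX$.
\item Limits in $\cX_\Sigma$ are computed in $\cX_{/I}$, and colimits are computed in $(\cX_{/I})_{\partial I/}$.
\end{enumerate}
\end{prop}

\begin{proof}
We start with (iii). The fiber functors preserve limits, which gives the first claim. An object of $\cX_\Sigma$ receives a unique map from $\partial I$ over $I$. By Lemma~\ref{lem:fibers}, each fiber of a colimit under $\partial I$ is a colimit of copies of $1$ in pointed objects, and so is terminal.

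For (i), first let $\cX=\cP(\cC)$. Then $\cX_{/I}$ is the $\infty$-category of functors from $\cC^\op$ to the slice $(\bfV_m)_{/[1]}$. The objects of $\cX_\Sigma$ are the functors landing in the full subcategory of suspensions. In this slice, the space of $j$-cells of the hom-object from $\Sigma A$ to $\Sigma B$ is the space of maps $\bD_j\times\Sigma A\to\Sigma B$ over $[1]$. By Lemma~\ref{lem:collapse} this is $\Map(A,B)$ for every $j$. So the hom-objects are spaces, and the full subcategory of suspensions is the $\infty$-category $\cV_{m-1}$. Therefore
\[\cP(\cC)_\Sigma\simeq\Fun((\tau\cC)^\op,\cV_{m-1}).\]
For general $\cX$, the accessible left exact localization $L\colon\cP(\cC)_{/[1]}\to\cX_{/I}$ and its right adjoint both preserve the property of having terminal fibers. So they restrict to such a localization $\cP(\cC)_\Sigma\to\cX_\Sigma$. It sends the constant presheaf $A$ to $\delta\Sigma A$.

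For (ii), a sieve $U$ of $\tau\cC$ corresponds to the presheaf $\Sigma U$ on $\cC$, which is $[1]$ on $U$ and $\partial[1]$ elsewhere. If $U$ covers $\cX_\Sigma$, then $L\Sigma U\simeq I$. The map $I\to1$ is an epimorphism by (V5), so Lemma~\ref{lem:connected} applies.
\end{proof}

\section{Geometric functors: classification and enrichment}

Here we prove Theorems~\ref{A} and~\ref{B}. After a computation with lattices in \S\ref{sub:lattice}, we identify the image of $[1]$ in \S\ref{sub:interval}. We pass to all cells in \S\ref{sub:cells} and draw the conclusions in \S\ref{sub:class}. Throughout, $\cX$ is an $(\infty,m+1)$-topos with site $\cC$.

\subsection{Lattices in gaunt categories}\label{sub:lattice}

\begin{lemma}\label{lem:lattice}
Let $E$ be a bounded lattice object in gaunt $m$-categories, with bounds $0$ and $1$. If $0=1$, then $E$ is terminal. Otherwise the full subcategory on $0$ and $1$ is $\partial[1]$, $[1]$ or $[1]^\op$.
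\end{lemma}

\begin{proof}
The functor $(-)\wedge1$ is the identity and $(-)\wedge0$ is constant, which gives the first claim. For the second, we may assume $m\geq1$. Let $a$ and $a'$ be cells of the same dimension in $\Hom(x,y)$ and $\Hom(x',y')$. Since $\wedge$ is a functor on $E\times E$, we have
\[a\wedge a'=(a\wedge y')\circ(x\wedge a')=(y\wedge a')\circ(a\wedge x').\]

If $a$ is a cell of $\Hom(0,0)$, then $a=a\wedge a=(a\wedge0)\circ(0\wedge a)$ is the identity of $0$. So $\Hom(0,0)$ is terminal. The same argument with $\vee$ applies to $\Hom(1,1)$.

If $a$ and $a'$ both lie in $\Hom(0,1)$, the two expressions for $a\wedge a'$ are $a$ and $a'$. If both lie in $\Hom(1,0)$, they are $a'$ and $a$. So each of these hom-objects is empty or terminal. If both are non-empty, then $0$ and $1$ are isomorphic, and hence equal.
\end{proof}

\subsection{The image of the interval}\label{sub:interval}

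\begin{prop}\label{prop:interval}
Let $k\geq1$ and let $G\colon\cV_k\to\cX$ be geometric. If $m=0$, then $\cX$ is trivial. If $m\geq1$, then $\cX$ is covered by two sieves $U_+$ and $U_-$ with the following property. Over $U_+$ there is an equivalence $I\simeq G[1]$ preserving the endpoints, and over $U_-$ there is one exchanging them.
\end{prop}

\begin{proof}
Regard $J=G[1]$ as a presheaf. Since $G$ preserves finite limits, $J$ is a $0$-truncated bounded lattice. The equalizer of its points $0$ and $1$ is the sieve $N=L\emptyset$.

Let $J'\subseteq J$ be the full subpresheaf on $0$ and $1$. Let $U_+$ be the sieve of those $c$ for which $J(c)$ has an arrow $0\to1$, and define $U_-$ using arrows $1\to0$. By Lemma~\ref{lem:lattice}, we have $U_+\cap U_-=N$, and
\[J'(c)=\begin{cases}\pt&\text{if }c\in N,\\ [1]&\text{if }c\in U_+\setminus N,\\ [1]^\op&\text{if }c\in U_-\setminus N,\\ \partial[1]&\text{otherwise.}\end{cases}\]

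We first show that $LJ'\simeq J$. In $\cV_k$, the diagonal of $[1]$ factors through the map
\[[1]\vee[1]\longrightarrow[1]\times[1]\]
given by $(0,-)$ on the first summand and $(-,1)$ on the second. Applying $G$, the diagonal of $J$ factors through $L(J\vee J)\to J\times J$, where the wedge is formed in presheaves.

Let $Q\subseteq J\times J$ be the full subpresheaf on the objects $(0,y)$ and $(x,1)$. The map $J\vee J\to J\times J$ factors through $Q$. Hence the diagonal of $J$ factors through the subobject $LQ\subseteq J\times J$. The preimage of $Q$ under the diagonal is $J'$. Since $L$ is left exact, $LJ'$ is the preimage of $LQ$, which is all of $J$.

Next, $J\to1$ is an epimorphism, by (V5) and because $G$ preserves pushouts. Lemma~\ref{lem:connected}, applied to $J'$, shows that $U_+$ and $U_-$ cover $\cX$. If $m=0$, then $U_+=U_-=N$, and $\cX$ is trivial.

Let $m\geq1$. By Lemma~\ref{lem:collapse} with $A=\pt$, the fiber of $J^{[1]}\to J\times J$ over $(0,1)$ has as its value at $c$ the set of arrows $0\to1$ in $J(c)$. So this fiber is $U_+$. Evaluation gives a map
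\[U_+\times[1]\longrightarrow U_+\times J'.\]
By the description of $J'(c)$, it is a pushout of $N\times[1]\to N$. The functor $L$ sends both $N\times[1]$ and $N$ to the initial object, so it inverts our map. This proves the claim over $U_+$, and the case of $U_-$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:endI}
Let $m\geq1$. The identity is the only endomorphism of $I$ preserving the endpoints. There is an endomorphism exchanging them only if $\cX$ is trivial.
\end{lemma}

\begin{proof}
Take $G=\delta$ in the previous proof. The two spaces of endomorphisms are $\Map(1,U_+)$ and $\Map(1,U_-)$. Here $U_+=1$, and so $U_-=U_+\cap U_-=L\emptyset$.
\end{proof}

\subsection{From the interval to all cells}\label{sub:cells}

By (V1), a geometric functor out of $\cV_k$ is the left Kan extension of its restriction to $\Theta_k$. This restriction lands in the ordinary category of $0$-truncated objects. So natural transformations between geometric functors form a set, and they can be constructed on $\Theta_k$ without coherence conditions.

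Suppose that $k,m\geq1$ and that $G[1]\simeq I$ preserving the endpoints. Then $G\Sigma$ takes values in $\cX_\Sigma$. By (V2) and Proposition~\ref{prop:lower}(iii), applied to both $\cV_k$ and $\cX$, the functor $G\Sigma\colon\cV_{k-1}\to\cX_\Sigma$ is geometric.

\begin{lemma}\label{lem:wedge}
In this situation, if $k\leq m$ and $G\Sigma\simeq\delta\Sigma$ as functors to $\cX_\Sigma$, then $G\simeq\delta$.
\end{lemma}

\begin{proof}
The given equivalence preserves the endpoints, and both functors preserve wedges. By (V3) we obtain isomorphisms $e_\theta\colon G\theta\to\delta\theta$ for $\theta\in\Theta_k$. Call $f\colon\theta'\to\theta$ \emph{good} if $e_\theta\circ Gf=\delta f\circ e_{\theta'}$. We must show that every map is good.

Constant maps and suspensions of maps are good. Every map $\Sigma\theta'\to\Sigma\theta$ is of one of these two kinds. A map out of a wedge is good if its restrictions to the summands are. In particular, the collapse maps $\rho_i\colon\theta\to\Sigma\theta_i$ are good, and so is $\rho_if$ for every $f\colon\theta'\to\theta$. Hence
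\[\delta\rho_i\circ e_\theta\circ Gf=e_{\Sigma\theta_i}\circ G(\rho_if)=\delta\rho_i\circ\delta f\circ e_{\theta'}.\]
The maps $\delta\rho_i$ are jointly monic by (V3) and left exactness. So $f$ is good.
\end{proof}

\begin{prop}\label{prop:local}
Let $G\colon\cV_k\to\cX$ be geometric. If $k>m$, then $\cX$ is trivial. If $k\leq m$, then $\cX$ is covered by sieves $U_\sigma$, one for each $\sigma\subseteq\{1,\dots,k\}$, such that $G\simeq\delta r_\sigma$ over $U_\sigma$.
\end{prop}

\begin{proof}
We argue by induction on $k$, for all $m$ and $\cX$ at once. If $k=0$, then $G$ and $\delta$ both preserve colimits and the terminal object, so they agree.

Let $k\geq1$. By Proposition~\ref{prop:interval} we may assume $m\geq1$, and we may work separately over $U_+$ and $U_-$. Over $U_-$ we replace $G$ by $Gr_{\{1\}}$. Thus we may assume that $G[1]\simeq I$ preserving the endpoints. We then have to find the sieves $U_\sigma$ with $1\notin\sigma$.

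Apply the inductive hypothesis to $G\Sigma\colon\cV_{k-1}\to\cX_\Sigma$. If $k>m$, then $\cX_\Sigma$ is trivial, and so is $\cX$ by Proposition~\ref{prop:lower}(ii). If $k\leq m$, we get sieves $U_\sigma$ covering $\cX_\Sigma$, over which
\[G\Sigma\simeq\delta\Sigma r_{\sigma-1}\simeq\delta r_\sigma\Sigma\]
in $\cX_\Sigma$. These sieves cover $\cX$ by Proposition~\ref{prop:lower}(ii).

Fix $\sigma$ and write $U=U_\sigma$. The functor $LU\times(-)\colon\cX_\Sigma\to(\cX_{/LU})_\Sigma$ preserves finite products. It sends the subterminal object $L\Sigma U$ to the terminal object. So the displayed equivalence holds in $(\cX_{/LU})_\Sigma$. Lemma~\ref{lem:wedge}, applied to $Gr_\sigma$ in $\cX_{/LU}$, gives $G\simeq\delta r_\sigma$ over $U$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\cX$ be non-trivial, let $k\leq m$, and let $\sigma,\sigma'\subseteq\{1,\dots,k\}$. If $\varphi\colon\delta r_{\sigma'}\to\delta r_\sigma$ is a natural transformation of functors on $\cV_k$, then $\sigma=\sigma'$ and $\varphi$ is the identity.
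\end{prop}

\begin{proof}
Precomposing with $r_{\sigma'}$, we may assume $\sigma'=\emptyset$. The component at $\pt$ is the identity, which settles the case $k=0$.

Let $k\geq1$. By naturality, $\varphi_{[1]}$ is an endomorphism of $I$ that exchanges the endpoints if $1\in\sigma$ and preserves them otherwise. By Lemma~\ref{lem:endI}, we have $1\notin\sigma$ and $\varphi_{[1]}=\id$. So $\varphi\Sigma$ is a natural transformation $\delta\Sigma\to\delta\Sigma r_{\sigma-1}$ of functors to $\cX_\Sigma$. This topos is non-trivial by Proposition~\ref{prop:lower}(ii). By induction, $\sigma=\emptyset$ and $\varphi$ is the identity on suspensions. By (V3), it is the identity on $\Theta_k$.
\end{proof}

\subsection{Classification and automatic enrichment}\label{sub:class}

\begin{thm}\label{thm:class}
Let $\cX$ be an $(\infty,m+1)$-topos. For $k\leq m$, the assignment
\[(U_\sigma)_{\sigma\subseteq\{1,\dots,k\}}\longmapsto\coprod_\sigma U_\sigma\times\delta r_\sigma\]
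is an equivalence from the set of decompositions $1\simeq\coprod_\sigma U_\sigma$ to the $\infty$-category of geometric functors $\cV_k\to\cX$. For $k>m$, such a functor exists only if $\cX$ is trivial.
\end{thm}

\begin{proof}
The last claim is part of Proposition~\ref{prop:local}. Let $k\leq m$. The displayed functors are geometric, because $\cX\simeq\prod_\sigma\cX_{/U_\sigma}$.

Given a geometric functor, choose sieves $U_\sigma$ as in Proposition~\ref{prop:local}. Over $U_\sigma\cap U_{\sigma'}$ we have $\delta r_\sigma\simeq\delta r_{\sigma'}$. By Proposition~\ref{prop:rigid}, the object $L(U_\sigma\cap U_{\sigma'})$ is initial for $\sigma\neq\sigma'$. So the objects $LU_\sigma$ form a decomposition, and our functor is the one attached to it.

Finally, consider a natural transformation between the functors attached to $(U_\sigma)$ and $(U'_\sigma)$. By Proposition~\ref{prop:rigid}, the product $U_\sigma\times U'_{\sigma'}$ is initial for $\sigma\neq\sigma'$. So the decompositions agree. By the same proposition, the transformation is the identity over each $U_\sigma$.
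\end{proof}

\begin{thm}\label{thm:enrich}
Let $\cX$ be an $(\infty,n)$-topos, let $\cY$ be an $(\infty,n')$-topos, and let $F\colon\cX\to\cY$ be geometric. If $n>n'$, then $\cY$ is trivial. If $n=n'$, there is a unique locally constant duality $\sigma$ on $\cY$ for which $F$ admits an enrichment $\cX\to\cY^\sigma$, and the space of such enrichments is contractible.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:class} to the geometric functor $F\delta_\cX\colon\cV_{n-1}\to\cY$.
\end{proof}

\section{Lifting equivalences of homotopy categories}

Here we prove Theorem~\ref{C}. Let $\cX$ be an $(\infty,n)$-topos and $\cY$ an $(\infty,n')$-topos, with $n,n'\geq2$. Fix an equivalence $\Phi\colon h\cX\to h\cY$. In \S\ref{sub:mono} we find monomorphisms that $\Phi$ must preserve. In \S\ref{sub:present} we use them to present diagrams by single objects, and in \S\ref{sub:lift} we construct the lift.

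\subsection{Monomorphisms in the homotopy category}\label{sub:mono}

Finite products and exponentials in $\cX$ are also finite products and exponentials in $h\cX$. So $\Phi$ preserves them. A monomorphism of $\cX$ is monic in $h\cX$, and a pullback along a monomorphism is also a pullback in $h\cX$.

\begin{lemma}\label{lem:discrete}
For every poset $K$, the object $\Phi\delta K$ is $0$-truncated.
\end{lemma}

\begin{proof}
Suppose first that $K$ is a lattice. The median operation gives every space $M=\Map(T,\Phi\delta K)$ a map $\mu\colon M^3\to M$ with homotopies
\[\mu(u,u,v)\simeq\mu(u,v,u)\simeq\mu(v,u,u)\simeq u.\]
For $x\in M$ and $i\geq1$, consider the homomorphism that $\mu$ induces on $\pi_i(M,x)^3$. It is trivial on each factor, because $v\mapsto\mu(x,x,v)$ and its two variants are null-homotopic. It is injective on the diagonal, because $\mu(u,u,u)\simeq u$. So $\pi_i(M,x)$ is trivial.

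In general, embed $K$ in its lattice $K'$ of subsets by principal downsets. Then $\Phi\delta K\to\Phi\delta K'$ is monic in $h\cY$. A map $S^i\to\Map(T,\Phi\delta K)$ with $i\geq1$ corresponds to a map $S^i\otimes T\to\Phi\delta K$. This agrees with the map of a constant sphere after composing to $\Phi\delta K'$, and hence already before. So the sphere is null-homotopic.
\end{proof}

\begin{lemma}\label{lem:constant}
For every $B\in\cY$, the constant path map $B\to B^{\Phi I}$ is a monomorphism.
\end{lemma}

\begin{proof}
We first note that a group object $E$ of $h\cV_1$ is an $\infty$-groupoid. Let $f\colon x\to y$ be an arrow, and let $g\colon x'\to y'$ be its image under inversion. Then
\[f\cdot g=(f\cdot y')\circ(x\cdot g)=(y\cdot g)\circ(f\cdot x')\]
is invertible in $hE$. Translations are equivalences, so $f$ has both a section and a retraction.

Now let $H$ be a group object of $h\cX$ and let $T\in\cX$. The functor $T\times\delta(-)\colon\cV_1\to\cX$ has a right adjoint. This sends $H$ to a group object of $h\cV_1$, hence to an $\infty$-groupoid. It follows that $\Map(T,H)\simeq\Map(T\times I,H)$, and so $H\simeq H^I$. Transporting along $\Phi$, we get $H\simeq H^{\Phi I}$ for every group object $H$ of $h\cY$.

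Replacing $B$ by $B^T$, it suffices to prove that $\Map(1,B)\to\Map(\Phi I,B)$ is a monomorphism. This map has a retraction, so it is injective on components. On loop spaces at a point $b$, it is $\Map(1,\Omega_bB)\to\Map(\Phi I,\Omega_bB)$. This is an equivalence, because $\Omega_bB$ is a group object.
\end{proof}

Call a monomorphism of $\cX$ \emph{visible} if its image under $\Phi$ is a monomorphism of $\cY$.

\begin{prop}\label{prop:visible}
Visible monomorphisms are closed under composition and pullback. They include the maps $B\to B^I$ for $B\in\cX$, and the points $1\to(\delta K)^T$ for $T\in\cX$ and $K$ a poset.
\end{prop}

\begin{proof}
Closure under composition is clear. A pullback square along a visible monomorphism is a pullback in $h\cX$, so $\Phi$ sends it to a pullback in $h\cY$. This must agree with the pullback formed in $\cY$, which gives closure under pullback.

The map $B\to B^I$ is a monomorphism since $I\to1$ is an epimorphism. It is visible by Lemma~\ref{lem:constant}. A point of a $0$-truncated object is a monomorphism, so the last claim follows from Lemma~\ref{lem:discrete}.
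\end{proof}

\subsection{Presenting a diagram by its unstraightening}\label{sub:present}

For a small poset $K$, define $W\colon K^\op\to\cX$ by $W(p)=\delta K_{\geq p}$.

\begin{prop}\label{prop:present}
For every diagram $E\colon K\to\cX$, there are an object $Z\in\cX$ and a natural transformation $E(p)\to Z^{W(p)}$ whose components are visible monomorphisms.
\end{prop}

\begin{proof}
Consider the functor
\[\St\colon\cX_{/\delta K}\longrightarrow\Fun(K,\cX),\qquad\St(Y)(q)=Y\times_{\delta K}\delta K_{\leq q}.\]
It preserves colimits by Lemma~\ref{lem:fibers}, so it has a right adjoint $\Un$. Let $Z\to\delta K$ be $\Un(E)$. Let $B(p)$ be the fiber of $Z^{W(p)}\to(\delta K)^{W(p)}$ over the inclusion $W(p)\to\delta K$. By Proposition~\ref{prop:visible}, the natural map $B(p)\to Z^{W(p)}$ is a visible monomorphism.

Write $[p,q]=K_{\geq p}\cap K_{\leq q}$. Let $K(p,q)$ be a point if $p\leq q$, and empty otherwise. Naturally in $T$ and $p$, we have
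\begin{align*}
\Map(T,B(p))&\simeq\Map_{/\delta K}(T\times W(p),Z)\simeq\Map(T\times\delta[p,-],E),\\
\Map(T,E(p))&\simeq\Map(T\times\delta K(p,-),E).
\end{align*}
So the projection $\pi\colon[p,-]\to K(p,-)$ induces a natural map $i\colon E(p)\to B(p)$. It remains to show that $i$ is a visible monomorphism.

Fix $p$ and write $B=B(p)$. The element $p$ defines a section of $\pi$, and hence a retraction $\rho$ of $i$. There is also a natural map
\[[1]\times[p,-]\longrightarrow[p,-],\qquad(0,t)\mapsto p,\quad(1,t)\mapsto t.\]
It induces $\eta\colon B\to B^I$. Writing $\gamma\colon B\to B^I$ for the constant path map, we have
\[\ev_0\eta\simeq i\rho,\qquad\ev_1\eta\simeq\id,\qquad\eta i\simeq\gamma i.\]

Let $j\colon B'\to B$ be the pullback of $\gamma$ along $\eta$. It is a visible monomorphism. The third relation gives $i\simeq ji'$ for some $i'$. Since $\eta j$ factors through $\gamma$, the first two relations give $i\rho j\simeq j$. As $j$ is a monomorphism, $i'\rho j\simeq\id$. Also $\rho ji'\simeq\rho i\simeq\id$. So $i'$ is an equivalence, and $i$ is a visible monomorphism.
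\end{proof}

\subsection{Construction of the lift}\label{sub:lift}

A \emph{lift} of $\Phi$ on a full subcategory $\cA\subseteq\cX$ is a functor $F\colon\cA\to\cY$ with a natural isomorphism $\alpha\colon hF\cong\Phi|_{h\cA}$. Two lifts are \emph{equivalent} if some equivalence of the functors is compatible with the isomorphisms $\alpha$.

We use the following theorem \cite[\S6.3.7]{Ker}; see also \cite{BK}. Every small $\infty$-category is the localization of a small poset at a set of its arrows.

\begin{prop}\label{prop:small}
Let $\cA\subseteq\cX$ be a small full subcategory.
\begin{enumerate}[label=(\roman*)]
\item There is a lift of $\Phi$ on $\cA$.
\item There is a small full subcategory $\cA^+\supseteq\cA$ such that any two lifts on $\cA^+$ have equivalent restrictions to $\cA$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a localization $E\colon K\to\cA$ with $K$ a poset. Choose $E(p)\to Z^{W(p)}$ as in Proposition~\ref{prop:present}.

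By Lemma~\ref{lem:discrete}, the objects $\Phi W(p)$ are $0$-truncated. So $\Phi W\colon K^\op\to h\cY$ lifts uniquely to $W'\colon K^\op\to\cY$. We get a diagram $p\mapsto(\Phi Z)^{W'(p)}$ in $\cY$, which lifts $p\mapsto\Phi(Z^{W(p)})$. The maps
\[\Phi E(p)\longrightarrow(\Phi Z)^{W'(p)}\]
are monomorphisms, and the transition maps preserve these subobjects. They therefore define a subdiagram $E'\colon K\to\cY$, with an isomorphism $hE'\cong\Phi\circ hE$.

The functor $E'$ inverts every arrow that $E$ inverts, so it descends to $\cA$. The isomorphism descends as well, because $K\to h\cA$ is a localization of ordinary categories. This proves (i).

For (ii), let $\cA^+$ be a small full subcategory that contains $\cA$, $Z$, all $W(p)$ and all $Z^{W(p)}$, and is closed under binary products. Let $(F,\alpha)$ be a lift on $\cA^+$. Then $F$ preserves binary products, because $\Phi$ does. Hence there is a comparison map
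\[F(Z^{W(p)})\longrightarrow(FZ)^{FW(p)},\]
natural in $p$. It is an equivalence, since $\alpha$ identifies its homotopy class with the comparison map of $\Phi$.

The isomorphism $\alpha$ also gives $FZ\simeq\Phi Z$ and, by uniqueness of $W'$, an equivalence of diagrams $FW\simeq W'$. We obtain a natural transformation $FE\to(\Phi Z)^{W'}$. Under $\alpha$, its components are the monomorphisms that define $E'$. So $FE\simeq E'$, compatibly with $\alpha$. This equivalence descends to $\cA$, because $\Fun(\cA,\cY)\to\Fun(K,\cY)$ is fully faithful.
\end{proof}

Call a lift on a small $\cA$ \emph{canonical} if, up to equivalence, it extends to every larger small full subcategory.

\begin{prop}\label{prop:canonical}
Canonical lifts exist, are unique up to equivalence, and are stable under restriction. They are fully faithful.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:small}, lifts exist on all small subcategories containing $\cA^+$, and they all have the same restriction to $\cA$. This restriction is the unique canonical lift. Stability under restriction follows.

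A composite of canonical lifts is canonical, and the canonical lift of the identity is the inclusion. Let $F$ be the canonical lift of $\Phi$ on $\cA$. Let $F'$ be that of $\Phi^{-1}$ on a small $\cB\supseteq F(\cA)$, and let $F''$ be that of $\Phi$ on a small subcategory containing $F'(\cB)$. Then $F'F$ and $F''F'$ are equivalent to inclusions. By the $2$-out-of-$6$ property, $F$ induces equivalences on mapping spaces.
\end{proof}

The passage from small subcategories to $\cX$ uses only presentability. We prove the following in \S\ref{app:large}.

\begin{prop}\label{prop:large}
There is a lift of $\Phi$ on $\cX$ by an equivalence $F\colon\cX\to\cY$. Any two such lifts are equivalent.
\end{prop}

\begin{thm}\label{thm:lift}
Let $\cX$ be an $(\infty,n)$-topos and $\cY$ an $(\infty,n')$-topos, with $n,n'\geq2$. Passing to homotopy categories gives a bijection from homotopy classes of equivalences $\cX\to\cY$ to isomorphism classes of equivalences $h\cX\to h\cY$. If such an equivalence exists and $\cX$ is non-trivial, then $n=n'$, and each lift is an equivalence of $(\infty,n)$-categories $\cX\simeq\cY^\sigma$ for a unique $\sigma$.
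\end{thm}

\begin{proof}
The bijection is Proposition~\ref{prop:large}. For the rest, apply Theorem~\ref{thm:enrich} to a lift and to its inverse.
\end{proof}

\section{Reconstruction of the base}

We now specialize to presheaves in \S\ref{sub:morita}, and translate the result to fibrations in \S\ref{sub:fib}.

\subsection{Presheaves}\label{sub:morita}

The idempotent completion $\cC^\natural$ is the full $(\infty,n)$-subcategory of $\cP(\cC)$ on the retracts of representables. Restriction gives $\cP(\cC^\natural)\simeq\cP(\cC)$. We recall the usual intrinsic description of $\cC^\natural$.

\begin{lemma}\label{lem:tiny}
A presheaf $x$ lies in $\cC^\natural$ if and only if $\Hom(x,-)\colon\cP(\cC)\to\cV_{n-1}$ preserves weighted colimits.
\end{lemma}

\begin{proof}
Evaluation functors and their retracts preserve weighted colimits. Conversely, $x$ is a weighted colimit of representables. So it is a geometric realization of coproducts of presheaves $A\times y_c$, with $A\in\cV_{n-1}$ and $y_c$ representable. If $\Hom(x,-)$ preserves weighted colimits, then by (V5) the object $\id_x$ comes from some $A\times\Hom(x,y_c)$. Thus $\id_x$ factors through $y_c$.
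\end{proof}

A locally constant duality on $\cP(\cD)$ is a choice of a subset of $\{1,\dots,n-1\}$ for each connected component of $\cD$. We write $\cD^\sigma$ for the result of reversing each component accordingly.

\begin{thm}\label{thm:morita}
Let $n\geq2$ and let $\cC$ and $\cD$ be small $(\infty,n)$-categories. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The ordinary categories $h\cP(\cC)$ and $h\cP(\cD)$ are equivalent.
\item The $\infty$-categories $\cP(\cC)$ and $\cP(\cD)$ are equivalent.
\item There is an equivalence of $(\infty,n)$-categories $\cC^\natural\simeq(\cD^\sigma)^\natural$ for some locally constant $\sigma$.
\end{enumerate}
Moreover, every equivalence in \textup{(i)} is induced by one in \textup{(iii)}.
\end{thm}

\begin{proof}
By Remark~\ref{rem:dual}, (iii) implies (ii), which implies (i). By Theorem~\ref{thm:lift} and Remark~\ref{rem:dual}, an equivalence in (i) lifts to an equivalence of $(\infty,n)$-categories $\cP(\cC)\simeq\cP(\cD^\sigma)$. By Lemma~\ref{lem:tiny}, this restricts to $\cC^\natural\simeq(\cD^\sigma)^\natural$. The lift preserves weighted colimits, so it is induced by this restriction.
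\end{proof}

\subsection{Fibrations}\label{sub:fib}

Let $W$ be a precategory object in $\Theta_{n-1}$-spaces. By \cite[Theorem~A]{MRR}, the model structure for double $(\infty,n-1)$-right fibrations over $W$ is Quillen equivalent to the projective model structure on enriched presheaves on $\mathfrak CW$. By \cite[\S A.3.4]{HTT}, the latter presents $\cP(\cC)$, where $\cC$ is the $(\infty,n)$-category modeled by $W$. So the homotopy category of fibrations over $W$ is $h\cP(\cC)$, and Corollary~\ref{D} follows from Theorem~\ref{thm:morita}.

\appendix

\section{Technical results}

We prove Lemma~\ref{lem:collapse} in \S\ref{app:collapse} and Proposition~\ref{prop:large} in \S\ref{app:large}.

\subsection{Collapsing the ends of a cylinder}\label{app:collapse}

\begin{proof}[Proof of Lemma~\ref{lem:collapse}]
The case $j=0$ is trivial. Otherwise $\bD_j=\Sigma B$ with $B=\bD_{j-1}$. In the formula of (V2) for $\Sigma A\times\Sigma B$, the two ends are the two wedge summands $\Sigma B$. Collapsing them gives
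\[\Sigma A\amalg_{\Sigma(A\times B)}\Sigma A\simeq\Sigma\bigl(A\times(\pt\amalg_B\pt)\bigr).\]
This is $\Sigma A$, since $B\to\pt$ is an epimorphism by (V5).
\end{proof}

\subsection{From small subcategories to the whole topos}\label{app:large}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Write $F_\cA$ for the canonical lift on $\cA$. We first claim that $F_\cA$ preserves every colimit cone of $\cX$ that lies in $\cA$. Given $y\in\cY$, choose $x$ with $\Phi x\cong y$, and extend the lift to a small subcategory containing $x$. By Proposition~\ref{prop:canonical}, we have $\Map(F_\cA(-),y)\simeq\Map(-,x)$ on $\cA$. This proves the claim.

Choose a small dense subcategory $\cA_0\subseteq\cX$. Let $F\colon\cX\to\cY$ be the left Kan extension of $F_{\cA_0}$. By the claim, for every small $\cA\supseteq\cA_0$, the functor $F_\cA$ is a left Kan extension of $F_{\cA_0}$. So $F|_\cA\simeq F_\cA$. It follows that $F$ is fully faithful and essentially surjective.

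It remains to find an isomorphism $hF\cong\Phi$ on all of $h\cX$. For small $\cA\supseteq\cA_0$, let $S(\cA)$ be the set of isomorphisms $\alpha$ on $h\cA$ that make $(F|_\cA,\alpha)$ a canonical lift. This set is non-empty. By uniqueness of canonical lifts, it carries a transitive action of the small group
\[\Gamma=\pi_0\Aut(F|_\cA)\cong\pi_0\Aut(F|_{\cA_0})\cong\pi_0\Aut(F).\]
The restriction maps between the sets $S(\cA)$ are $\Gamma$-equivariant.

The stabilizer of any element of $S(\cA)$ consists of the automorphisms whose components on $\cA$ are homotopic to identities. These subgroups decrease as $\cA$ grows. Since $\Gamma$ is small, they are constant for $\cA$ containing some small $\cA_1$. The restriction maps $S(\cA)\to S(\cA_1)$ are then bijections. So each element of $S(\cA_1)$ extends uniquely to an isomorphism $hF\cong\Phi$ that is canonical on every small subcategory.

Now let $(F',\alpha')$ be another lift on $\cX$ with $F'$ an equivalence. Its restrictions to small subcategories are canonical. Hence $F'$ agrees with $F$ on $\cA_0$, and so everywhere by density. We may thus assume $F'=F$. The two isomorphisms with $\Phi$ then differ on $\cA_1$ by an element of $\Gamma$. By the bijections above, they differ by the same element on all of $\cX$. So the two lifts are equivalent.
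\end{proof}

\end{document}
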